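# Greedy random packing with a bounded number of empty servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a service system in which customers of several types are packed into servers under arbitrary monotone constraints. The Greedy-Random (GRAND) algorithm of Stolyar and Zhong sends each arrival to a server chosen uniformly among the occupied servers where it fits and a designated set of empty *zero-servers*. With $Z$ customers present and $Z^p$ zero-servers, GRAND is known to minimize the steady-state number of occupied servers asymptotically, provided $p$ is close enough to $1$.

We prove asymptotic optimality for every $p\in(0,1)$, and also for a sufficiently large constant number of zero-servers. One zero-server suffices if three customers of the same type always fit into a server. The optimality gap is polynomially smaller than the system scale, and we find its exponent when the dual linear program has a unique solution. For finite heterogeneous pools under subcritical load, we show that uniform placement with a constant number of dummy servers has vanishing steady-state loss. The proofs use a multi-scale Lyapunov drift argument.

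## 1 Introduction

The model in this paper is motivated by the placement of virtual machines (customers) on physical hosts (servers). Several customers can share a server, subject to packing constraints. A customer must be placed on arrival, is never moved, and leaves after a random time. The objective is to keep few servers occupied, preferably without knowing the arrival and service rates.

GRAND [11] is a very simple rule of this kind. It makes a number of empty servers available, and chooses uniformly among all available servers that can take the customer. Let the arrival rates be proportional to $r\to\infty$, and let $Z$ be the number of customers present. With $aZ$ zero-servers, the steady-state optimality gap is linear in $r$, with a coefficient that vanishes as $a\to0$ [11]. With $Z^p$ zero-servers it is $o(r)$, provided
$$1-\frac1{8\kappa}<p<1,$$
where $\kappa-1$ is the largest number of customers in a server [12]. Both results need a nearly linear number of zero-servers. To our knowledge it has remained open whether GRAND is asymptotically optimal with fewer, and in particular with a bounded number.

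The difficulty is at the boundary of the state space. With few zero-servers, some server configurations are almost never present, and yet a server may have to pass through them to be packed better. A bad packing then improves so slowly that it looks like an equilibrium on the fluid scale. Meanwhile, arrivals and departures occur at a rate of order $r$, and their noise hides the improvement.

Pang and Stolyar [6] met a two-scale form of this difficulty in a system with on-demand agent invitations. Their Lyapunov function decreases at rates of different orders on the boundary and away from it. They sample the process when the function has moved by a fixed amount, and show that the move is downward. Like them, we use a multi-scale drift argument, but in packing there are many scales. Our drift condition resembles theirs, in infinitesimal form: we construct functions for which at least three quarters of the expected movement is downward, however slow that movement is.

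### 1.1 Contributions and comparisons

1) We remove the restriction on $p$ in [12], and go on to a constant number of zero-servers (Theorem 1). We also identify the exponent of the gap, which improves as $p$ decreases (Theorem 2).

2) For finite heterogeneous pools under subcritical load, Stolyar [9] proved local stability of the no-blocking equilibrium under uniform placement, and conjectured that steady-state blocking vanishes. We prove vanishing loss when a constant number of dummy servers take part in the uniform choice (Theorem 3). The conjecture itself has no dummy servers, and we do not settle it.

Other asymptotically optimal algorithms are known. Those in [8, 10] track the number of servers in each configuration. The policy in [3] attains a gap of order $\sqrt r$ by using the system parameters. Our results concern GRAND, which needs neither kind of information.

We borrow several techniques. The link between product-form states and linear programming duality is from [11]. The idea of a finite family of affine functions, whose active slope matches the exponents of the state within a prescribed tolerance, is from the work of OpenAI on deterministic mass-action systems [5]. Our Lemma 7 is a variant of their affine approximation lemma, and we prove it in full. Positive recurrence of weakly reversible stochastic mass-action systems was proved in [2, 7], and [2] also combines finitely many weight vectors. Those results do not cover GRAND, whose placement rates vary polynomially with the state. Smoothing a maximum by random perturbations, with a hazard rate bound, is familiar from online learning [1, 4].

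The main new step is to show that the zero-servers compensate for the fluctuations of demand (Lemma 6 and Section 4.5).

### 1.2 Organization of the paper

Section 2 defines the model, and Section 3 states the results. The drift analysis is in Section 4, and the theorems are deduced from it in Section 5. Section 6 gives an example. Section 7 discusses what remains open.

### 1.3 Basic notation and conventions

The $i$-th unit vector is $e_i$. We write $x^+=\max\{x,0\}$ and $x^-=(-x)^+$. The letter $C$ denotes positive constants that may change from line to line. They never depend on $r$, on the state, or on the parameters $c$ and $m$ introduced below. Estimates are asserted for all large $r$, where "large" may depend on any parameter. They hold uniformly over the states and thresholds under consideration.

## 2 Model and algorithm

There is a finite set $I$ of customer types. Customers of type $i$ arrive as a Poisson process of rate $\lambda_i r>0$ and have exponential service times of rate $\mu_i>0$. All arrival processes and service times are independent. Put $\rho_i=\lambda_i/\mu_i$.

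Pool $0$ has infinitely many servers. There may also be finitely many pools $s\ge1$, with $\lceil h_sr\rceil$ servers each, where $h_s>0$. A server of pool $s$ can hold any configuration in a finite set $K^s\subset\mathbb Z_+^I$. This set contains $0$ and is monotone: $0\le k'\le k\in K^s$ implies $k'\in K^s$. We assume $e_i\in K^0$ for every $i$.

A *node* is a pair $v=(s,k)$ with $k\in K^s$. We write $k(v)=k$ and $v\pm e_i=(s,k\pm e_i)$. Let $V$ be the set of nodes, and put
$$o=(0,0),\qquad o_i=(0,e_i),\qquad V'=V\setminus\{o\},\qquad V_i=\{v\in V:v+e_i\in V\}.$$
The state is $X=(X_v)_{v\in V'}$, where $X_v$ counts the servers at node $v$. Let $Y=\sum_v k(v)X_v$ and $Z=\sum_iY_i$. Let $N$ be the number of occupied servers in pool $0$.

The number $X_o$ of zero-servers follows one of two rules.

- **GRAND($Z^p$):** $X_o=\max\{1,\lceil Z^p\rceil\}$, where $0<p<1$.
- **GRAND($c$):** $X_o=c$, a positive integer. It may be constant, or depend on $r$ with $c=r^{o(1)}$. For this rule we set $p=0$.

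A type $i$ arrival chooses uniformly among the $H_i=\sum_{v\in V_i}X_v\ge1$ available servers. Thus a server moves from $v$ to $v'$ at total rate $X_vq_{vv'}$, where
$$q_{v,v+e_i}=z_i:=\frac{\lambda_ir}{H_i},\qquad q_{v,v-e_i}=\mu_ik_i(v).$$
If $\Delta f$ denotes the change of a function $f$ at such a move, we write
$$\mathcal Af=\sum_{v,v'}X_vq_{vv'}\,\Delta f,\qquad |\mathcal A|f=\sum_{v,v'}X_vq_{vv'}\,|\Delta f|.$$

The $Y_i$ are independent $M/M/\infty$ queues, and $Y=0$ determines the state. Hence the chain has a unique stationary distribution, under which $Y_i$ is Poisson with mean $\rho_ir$. The symbols $\mathbb P$ and $\mathbb E$ refer to this distribution.

Call a state *typical* if $|Y_i-\rho_ir|\le\sqrt r\log r$ for all $i$. By the Poisson tail bound, the atypical states have probability $O(r^{-n})$ for every $n$. The total jump rate is at most $C(r+Z)$, and at most $Cr$ at typical states.

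## 3 Main Results

Suppose first that there are no finite pools, and identify nodes with configurations $k\in K^0$. The benchmark is the linear program
$$N^*=\min\Big\{\sum_{k\ne0}x_k:\ x\ge0,\ \sum_kkx_k=\rho\Big\}
=\max\{\nu\cdot\rho:\ \nu\ge0,\ \nu\cdot k\le1\text{ for }k\in K^0\}.\tag{1}$$
The dual may be restricted to $\nu\ge0$ because $K^0$ is monotone. Every stationary placement rule has $\mathbb EN\ge rN^*$.

Given a constant $c_0$, we distinguish three cases:

- **(a)** GRAND($Z^p$) with any $p\in(0,1)$;
- **(b)** GRAND($c$) with $c\ge c_0$;
- **(c)** GRAND($c$) with any $c\ge1$, when $3e_i\in K^0$ for all $i$.

**Theorem 1.** *Suppose there are no finite pools. There is a constant $c_0$, independent of $r$, such that in each of the cases (a), (b), (c), for some $\delta>0$ and all large $r$,*
$$0\le\mathbb EN-rN^*\le r^{1-\delta}.$$
*Moreover, the distance from $X/r$ to the set of minimizers in (1) tends to zero in probability.*

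**Theorem 2.** *Suppose in addition that the dual problem in (1) has a unique solution $\nu^*$. Consider case (a), case (c), or GRAND($c$) with $c\to\infty$. Then, for every $k\ne0$,*
$$\frac{\log\max\{X_k,1\}}{\log r}\to p+(1-p)\,\nu^*\cdot k\quad\text{in probability}.$$
*If $\sigma$ is the smallest positive value of $1-\nu^*\cdot k$ over $k\in K^0\setminus\{0\}$, then*
$$1+\mathbb EN-rN^*=r^{1-(1-p)\sigma+o(1)}.$$
*If there is no positive value, then $\mathbb EN=rN^*$.*

Next consider a loss system made of finite pools. An arrival that fits into $H$ of their servers is rejected with probability $c/(c+H)$. Otherwise it joins one of these servers uniformly at random. This is GRAND($c$) with $K^0=\{0\}\cup\{e_i:i\in I\}$, where the customers sent to pool $0$ count as rejected. The load is *subcritical* if there are $x_{s,k}\ge0$ with
$$\sum_{k\in K^s}x_{s,k}=h_s\quad(s\ge1),\qquad \sum_{s\ge1}\sum_{k\in K^s}k_ix_{s,k}>\rho_i\quad(i\in I).\tag{2}$$

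**Theorem 3.** *Suppose the load is subcritical. For every $\varepsilon>0$ there is $c_0$ such that, if $c\ge c_0$, the steady-state fraction of rejected customers is $O(r^{-1+\varepsilon})$.*

All three theorems follow from a description of the steady state on the logarithmic scale. A *label* is a vector $w\in[0,1]^{V'}$, extended by $w_o=p$. A state is *$\varepsilon$-close* to $w$ if
$$r^{w_v-\varepsilon}\le\max\{X_v,1\}\le r^{w_v+\varepsilon},\qquad v\in V'.$$
Define $\eta=\eta(w)\ge0$ by
$$\eta_i=1-\max_{v\in V_i}w_v.$$
This is the exponent of $z_i$ predicted by the label. Call $w$ *balanced* if there are numbers $\beta_s$, with $\beta_0=p$, such that
$$w_v=(\beta_s+\eta\cdot k(v))^+\quad\text{for every node }v\text{ of pool }s.$$

**Proposition 4.** *Consider the general model and fix $\varepsilon>0$. There are $c_0$, $\delta>0$ and a finite set of balanced labels for which the following holds in cases (a), (b), (c). For large $r$, with probability at least $1-r^{-2}$, the state is typical and, for one of these labels $w$, it is $\varepsilon$-close to $w$ and satisfies $X_v\le r^{1-\delta}$ for all $v\in V'$ with $w_v<1$.*

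## 4 Multi-scale drift analysis

We first outline the proof of Proposition 4. To each label we attach a linear function whose movement is mostly downward at states close to that label. Its drift may be as small as $r^{-C}$, so it must be almost insensitive to transitions that are fast and already in equilibrium. We then take a maximum of finitely many such functions, with offsets chosen so that the maximizing label is close to the state.

A maximum gains whenever the maximizing label changes, and fluctuations of $Y$ force such changes. We randomize the offsets to control this gain. It is then outweighed by the decrease that the zero-servers provide.

### 4.1 A linear function for each label

Given $w$, define nominal rates $\bar q_{v,v+e_i}=r^{\eta_i}$ and $\bar q_{v+e_i,v}=1$. They are irreducible on each pool, and reversible with respect to $\pi_v=r^{\eta\cdot k(v)}$. At a typical state that is $\varepsilon$-close to $w$,
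$$r^{p-\varepsilon}\le X_o\le r^{p+\varepsilon},\qquad r^{-2\varepsilon}\le q_{vv'}/\bar q_{vv'}\le r^{2\varepsilon}.\tag{3}$$

**Lemma 5.** *For every label $w$ there are $\varepsilon_w>0$, $C_w<\infty$ and coefficients $a_v=a_v(w,r)$, $v\in V'$, with*
$$a_v=w_v\ \text{ if }w_v>0,\qquad -C_w\le a_v\le o(1)\ \text{ if }w_v=0,\tag{4}$$
*such that the following holds. Put*
$$f_w=\sum_{v\in V'}a_vX_v-pN-\eta\cdot Y,\qquad \Lambda_w=|\mathcal A|f_w.$$
*At every typical state that is $\varepsilon_w$-close to $w$, we have $\mathcal Af_w\le-\Lambda_w/2$. If $w$ is not balanced, then also $\Lambda_w\ge r^{-C_w}$ at these states.*

*Proof.* Let $P=\{o\}\cup\{v:w_v>0\}$. If $P$ misses a finite pool, no state is $\frac12$-close to $w$ for large $r$, and we take $a=w$. So assume that $P$ meets every pool.

Put $g_v=w_v-\eta\cdot k(v)$. Choose $\gamma\in(0,1]$ such that distinct values of $g$ differ by at least $\gamma$. Let $n_0=3^{|V|}$. Choose $\varepsilon=\varepsilon_w$ smaller than every positive $w_v$, and with $(2+10n_0)\varepsilon<\gamma$. Put $R=r^{5\varepsilon}$.

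*Step 1: a reduced network.* There is a function $U\ge0$ on $V$ with
$$U_v=r^{g_v}\ \ (v\in P),\qquad U_v=\min\Big\{r^{g_v},\ \frac{\sum_{v'}\bar q_{vv'}U_{v'}}{\sum_{v'}\bar q_{vv'}}\Big\}\ \ (v\notin P).$$
Indeed, iterating these equations from $r^g$ gives a decreasing sequence. Let $B=\{v:U_v=r^{g_v}\}\supseteq P$. Then $U$ is $\bar q$-harmonic off $B$, and $\sum_v\bar q_{bv}(U_v-U_b)\ge0$ for $b\in B\setminus P$.

Let $\tilde q$ be any positive rates on the same edges. Let $\tilde\varphi_v(b)$ be the probability that the $\tilde q$-chain started at $v$ first visits $B$ at $b$, with time zero included. Put $\tilde Q_{bb'}=\sum_v\tilde q_{bv}\tilde\varphi_v(b')$ for distinct $b,b'\in B$. A function $G$ that is $\tilde q$-harmonic off $B$ satisfies
$$G_v=\sum_{b\in B}\tilde\varphi_v(b)G_b,\qquad \sum_v\tilde q_{bv}(G_v-G_b)=\sum_{b'\ne b}\tilde Q_{bb'}(G_{b'}-G_b).\tag{5}$$
Write $\bar\varphi$ and $\bar Q$ for these quantities when $\tilde q=\bar q$.

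If $\tilde q$ and $\bar q$ agree within a factor $R$, then $\tilde\varphi,\tilde Q$ agree with $\bar\varphi,\bar Q$ within a factor $R^{n_0}$. To see this, eliminate the nodes outside $B$ one at a time. Eliminating $v$ replaces $\tilde q_{xy}$ by $\tilde q_{xy}+\tilde q_{xv}\tilde q_{vy}/\sum_{y'\ne v}\tilde q_{vy'}$, which at most cubes the factor. To obtain $\tilde\varphi_v$, leave $v$ to the end and normalize its outgoing rates.

By reversibility, $\Gamma_{bb'}=\pi_b\bar Q_{bb'}$ is symmetric. Its nonzero entries are at least $r^{-C}$, as one sees by following a single simple path. Define
$$J_b=U_b\sum_{b'\in B:\,g_{b'}<g_b}\Gamma_{bb'},\qquad J=\sum_{b\in B}J_b.$$
For $b\in B\setminus P$, (5) gives $\sum_{b'}\Gamma_{bb'}(U_{b'}-U_b)\ge0$. Since distinct values of $U$ on $B$ differ by a factor of at least $r^\gamma\ge2$, this yields
$$J_b\le2\sum_{b':\,g_{b'}>g_b}J_{b'}.$$
Induction from the largest value of $g$ downward gives
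$$J\le C\sum_{b\in P}J_b.\tag{6}$$

*Step 2: the coefficients.* Let $\psi(x)=Rx^+-x^-$. Choose $G$ with $G=g$ on $B$ and
$$\sum_{v'}\bar q_{vv'}\psi(G_{v'}-G_v)=0,\qquad v\notin B.$$
Solving the $v$-th equation for $G_v$ defines a continuous map of $[\min g,\max g]^{V\setminus B}$ into itself, so a solution exists by Brouwer's theorem. Let $\tilde q_{vv'}=R\bar q_{vv'}$ if $G_{v'}>G_v$, and $\tilde q_{vv'}=\bar q_{vv'}$ otherwise. Then $G$ is $\tilde q$-harmonic off $B$.

Set $a_v=G_v+\eta\cdot k(v)$. These numbers are bounded, and $a_v=w_v$ on $B$. For $v\notin B$ we have $\bar\varphi_v(b)r^{g_b}\le U_v\le r^{g_v}$. Hence $\tilde\varphi_v(b)\le R^{n_0}r^{-\gamma}=o(1)$ whenever $g_b>g_v$. By (5), $G_v\le g_v+o(1)$, which proves (4). Since $G_o=p$, every move $v\to v'$ has
$$\Delta f_w=G_{v'}-G_v.\tag{7}$$

*Step 3: the drift.* By (3), (5), (7) and $R\ge3r^{4\varepsilon}$,
$$\mathcal Af_w+\tfrac12\Lambda_w\le\tfrac12r^{-2\varepsilon}\sum_{v,v'}X_v\bar q_{vv'}\psi(G_{v'}-G_v)
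=\tfrac12r^{-2\varepsilon}\sum_{b\ne b'}X_b\tilde Q_{bb'}(g_{b'}-g_b).$$
We have $X_b\le r^\varepsilon\pi_bU_b$ on $B$, and $X_b\ge r^{-\varepsilon}\pi_bU_b$ on $P$. The positive terms of the last sum therefore total at most $Cr^{\varepsilon-\gamma}R^{n_0}J$. By (6), its negative terms total at least $r^{-\varepsilon}R^{-n_0}J/C$ in absolute value. The choice of $\varepsilon$ now gives
$$\mathcal Af_w+\tfrac12\Lambda_w\le-r^{-2}J.$$
This proves the first assertion. If $J>0$, then $J\ge r^{-C}$, and so $\Lambda_w\ge-\mathcal Af_w\ge r^{-C-2}$.

If $J=0$, then by irreducibility $g$ has a single value $\beta_s$ on the part of $B$ in pool $s$, and $\beta_0=p$. Thus $U=r^{\beta_s}$ on the whole pool. On $B$ we get $w_v=\beta_s+\eta\cdot k(v)$. Off $B$ we get $\beta_s+\eta\cdot k(v)<w_v=0$. So $w$ is balanced. $\square$

### 4.2 The role of the zero-servers

The term $\eta\cdot Y$ fluctuates on the scale $\sqrt r$. This is too much when we compare labels that differ only in counts smaller than $\sqrt r$. We therefore replace $\eta$ by
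$$\hat\eta_i(w)=\begin{cases}\eta_i,&\eta_i<1/2,\\ \max\{1/2,\ w_{o_i}-p\},&\eta_i\ge1/2.\end{cases}$$
The vector $\hat\eta(w)$ is determined by the entries of $w$ that exceed $1/2$ and by their positions. Put
$$\omega(w)=\eta-\hat\eta,\qquad F_w=\sum_{v\in V'}a_vX_v-pN-\hat\eta\cdot(Y-\rho r).$$
Then $F_w-f_w-\omega(w)\cdot Y$ does not depend on the state.

Directly from the definition, $\omega_i(w)\ne0$ implies
$$\eta_i\ge\tfrac12,\qquad w_{o_i}\ne p+\eta_i,\qquad \max\{p+\eta_i,\ w_{o_i}\}>\tfrac12.\tag{8}$$

Let $\varepsilon$ now be the number given in Proposition 4. Keeping the coefficients $a_v$, decrease each $\varepsilon_w$ so that

- $\varepsilon_w\le\min\{\varepsilon,1/20\}$;
- $2\varepsilon_w\le1-w_v$ whenever $w_v<1$;
- $4\varepsilon_w\le\max\{p+\eta_i,w_{o_i}\}-1/2$ whenever $\omega_i(w)\ne0$.

Then replace $\varepsilon_w$ by its minimum over all permutations of $(w_v)_{v\in V'}$. From now on, *close to $w$* means $\varepsilon_w$-close.

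**Lemma 6.** *At a typical state close to $w$, the following hold, with constants depending on $w$.*

*(i) If $\omega_i(w)\ne0$, then $\Lambda_w\ge X_oz_i/C$.*

*(ii) $\mathcal AF_w\le-\Lambda_w/3$.*

*(iii) In case (c), if $\eta_i\ge2/5$, then $\Lambda_w\ge z_i/C$.*

*Proof.* Suppose $\omega_i(w)\ne0$. A move between $o$ and $o_i$ changes $f_w$ by $\pm(a_{o_i}-p-\eta_i)$. By (4) and (8), this is bounded away from zero. Therefore
$$C\Lambda_w\ge X_oz_i+X_{o_i}\ge r^{1/2+\varepsilon_w},$$
where the second inequality uses (3) and the choice of $\varepsilon_w$. This proves (i). Since $\mathcal AY_i=\lambda_ir-\mu_iY_i=O(\sqrt r\log r)$, the same bound and Lemma 5 give (ii).

In (iii) we have $p=0$. If $w_{o_i}\ne\eta_i$, the move $o\to o_i$ gives the bound as before. If $w_{o_i}=\eta_i$, then $G_{o_i}=0$ and $X_{o_i}\ge1$. The node $v=o_i+e_i$ belongs to $V_i$, because $3e_i\in K^0$. Hence $w_v\le3/5$, and $G_v\le3/5-4/5+o(1)$. The move $o_i\to v$ gives the bound. $\square$

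### 4.3 Selecting a label

Let $d=|V'|$ and $t_0=1$. For every non-increasing sequence $u=(t_1,\dots,t_n)$ in $[0,1]$, with $0\le n\le d$, we construct a finite tree rooted at $u$. For $n\ge1$ we also choose a radius $e(u)>0$. We proceed by backward induction on $n$, and write $u\tau$ for $u$ followed by $\tau$.

If $n=d$, then $u$ is a leaf. If $n<d$, choose
$$t_n=\tau_0>\tau_1>\dots>\tau_l=0,\qquad \tau_{j-1}-\tau_j<e(u\tau_{j-1})+e(u\tau_j),$$
with $l=0$ when $t_n=0$. Such a chain exists. Indeed, let $x$ be the infimum of the points of $[0,t_n]$ reachable from $t_n$ by steps of this kind. Some reachable point lies within $e(ux)$ of $x$, so $x$ is reachable. If $x>0$, one more step is possible, which is a contradiction.

The children of $u$ are $u\tau_0,\dots,u\tau_l$, each with its own tree. Between consecutive children choose a *cut* $\xi_{u,j}\in(\tau_j,\tau_{j-1})$ with
$$\tau_{j-1}-\xi_{u,j}<e(u\tau_{j-1}),\qquad \xi_{u,j}-\tau_j<e(u\tau_j).$$
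All cuts in the tree rooted at $u$ are smaller than $t_n$. For $1\le n\le d$ we can therefore choose $e(u)>0$ so that

- $e(u)\le\varepsilon_w$ for every leaf $w$ of that tree;
- $t_n-e(u)$ is at least as large as every cut in that tree;
- $t_n-e(u)\ge1/2$ if $t_n>1/2$.

We use the tree rooted at the empty sequence. A cut $\xi$ between consecutive children $u\tau$ and $u\tau'$, where $\tau>\xi>\tau'$, has three properties.

- **(T1)** $\tau-\xi<\varepsilon_w$ for the leaves $w$ under $u\tau$, and $\xi-\tau'<\varepsilon_w$ for those under $u\tau'$.
- **(T2)** $\xi$ exceeds every cut in the trees rooted at $u\tau$ and $u\tau'$.
- **(T3)** If $\tau>1/2$, then $\xi>1/2$.

Choose $\alpha>0$ so that these finitely many strict inequalities, and $\tau>\xi>\tau'$, survive when each cut is moved by at most $2\alpha$. Attach to each cut a *threshold*
$$\zeta_{u,j}\in[r^{\xi_{u,j}-\alpha},\ r^{\xi_{u,j}+\alpha}].$$

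Let $\mathcal W$ be the finite set of labels whose non-increasing rearrangement is a leaf. Consider $w\in\mathcal W$, with leaf $(t_1,\dots,t_d)$. Put $u_n=(t_1,\dots,t_n)$, and let $j_n$ be the index of $u_n$ among the children of $u_{n-1}$. The *score* of $w$ is
$$S_w=F_w+\sum_{n=1}^d\sum_{j=1}^{j_n}(\tau_{j-1}-\tau_j)\,\zeta_{u_{n-1},j},$$
where the $\tau_j$ in the $n$-th term belong to the children of $u_{n-1}$.

Fix $M$, independent of $r$, such that every move changes each $F_w$, $w\in\mathcal W$, by at most $M/2$. Call $w$ *leading* if $S_w\ge\max_{w'\in\mathcal W}S_{w'}-M$.

**Lemma 7.** *Let $w$ be leading at a typical state $X$. List $V'$ in any order $v_1,\dots,v_d$ with $w_{v_n}=t_n$, and put $T_n=X_{v_n}+\dots+X_{v_d}$.*

*(i) We have $\zeta_{u_{n-1},j_n+1}/C\le T_n\le2\zeta_{u_{n-1},j_n}$. Each inequality is asserted when its threshold exists.*

*(ii) For $v,v'\in V'$, if $w_v>w_{v'}$ then $X_v>X_{v'}$.*

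*(iii) The state $X$ is close to $w$.*

*Proof.* Summation by parts gives
$$S_w=T_1-pN+\sum_{n=1}^d\sum_{j=1}^{j_n}(\tau_{j-1}-\tau_j)(\zeta_{u_{n-1},j}-T_n)+\sum_{v\in V':\,w_v=0}a_vX_v-\hat\eta(w)\cdot(Y-\rho r).\tag{9}$$

(i) Let $u_{n-1}\tau$ be a sibling adjacent to $u_n$, and let $\zeta$ be the threshold between them. Let $w^\circ$ agree with $w$ on $v_1,\dots,v_{n-1}$ and equal $\tau$ on the other nodes. Then $w^\circ\in\mathcal W$. We compare (9) for $w$ and $w^\circ$.

In the double sum, the terms before the $n$-th coincide. The terms after the $n$-th vanish for $w^\circ$, and are bounded above by $o(\zeta)$ for $w$, by (T2). If $\max\{t_n,\tau\}\le1/2$, then $\hat\eta(w)=\hat\eta(w^\circ)$. Otherwise the last term of (9) is $O(\sqrt r\log r)=o(\zeta)$ for both labels, by (T3). Finally, all zero entries of either label lie among $v_n,\dots,v_d$. So (4) gives
$$-M\le S_w-S_{w^\circ}\le(t_n-\tau)(T_n-\zeta)+o(\zeta)+o(1)\,T_n+CT_n\mathbf 1\{\tau=0\}.$$
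Since $\zeta\ge r^\alpha$, taking $\tau>t_n$ gives the upper bound, and taking $\tau<t_n$ gives the lower bound.

(ii) Let $w_v>0$. Choose the listing so that $v=v_n$ is the last node with this value of $w$. By (i), $T_n\ge\zeta_{u_{n-1},j_n+1}/C$. If $n<d$, then $j_{n+1}\ge1$, so (i) and (T2) give $T_{n+1}=o(T_n)$. With $T_{d+1}=0$, we obtain $X_v\ge T_n/2>T_{n+1}$ in all cases. This proves (ii).

(iii) The bound just obtained and (T1) give $X_v\ge r^{w_v-\varepsilon_w}$ when $w_v>0$. For $w_v=0$ the required lower bound is trivial. If $w_v<1$, list $v=v_n$ first among the nodes with its value. Then $j_n\ge1$, and (i) and (T1) give $X_v\le T_n\le r^{w_v+\varepsilon_w}$. If $w_v=1$, use $X_v\le Cr$. $\square$

### 4.4 Random thresholds

Fix $m\ge1$, to be chosen at the end. Let the thresholds be independent, and let each $\log(\zeta_{u,j}/r^{\xi_{u,j}})$ have a density $\varrho$ proportional to
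$$\min\big\{1,\ \exp\big(-m(|y|-\tfrac\alpha2\log r)\big)\big\},\qquad |y|\le\alpha\log r.$$
Let $\Psi$ be its distribution function, and put $\iota=r^{-m\alpha/2}$. Integrating the flat part and the two tails shows that
$$\varrho\le\frac1{\alpha\log r},\qquad \varrho\le m(\Psi+\iota),\qquad \varrho\le m(1-\Psi+\iota).$$
Hence an interval $[y_1,y_2]$ of length $\ell\le1/(2m)$ has probability at most
$$\ell\,\min\Big\{\frac1{\alpha\log r},\ \ 2m(\Psi(y_1)+\iota),\ \ 2m(1-\Psi(y_2)+\iota)\Big\}.\tag{10}$$

Write $\mathbb P_\zeta$ and $\mathbb E_\zeta$ for probability and expectation over the thresholds. Let $W(X)$ be the label with the largest score, with ties broken in a fixed order.

Fix a typical state $X$, and list $V'$ so that $X_{v_1}\ge\dots\ge X_{v_d}$. Put $\theta_w=\mathbb P_\zeta\{W(X)=w\}$. For distinct $w,w'\in\mathcal W$, let $n$ be the first index with $w_{v_n}\ne w'_{v_n}$, and put
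$$T(w,w')=X_{v_n}+\dots+X_{v_d}.$$

**Lemma 8.** *Let $X'$ be obtained from $X$ by one move. Suppose that $w\ne w'$ and*
$$P_{ww'}:=\mathbb P_\zeta\{W(X)=w,\ W(X')=w'\}>0.$$
*Then $X$ is close to both labels, both are non-increasing along the list, and $T=T(w,w')\ge r^\alpha$. Moreover,*
$$P_{ww'}\le\frac CT\min\Big\{\frac1{\log r},\ \ m\big(\min\{\theta_w,\theta_{w'}\}+\iota\big)\Big\}.\tag{11}$$

*Proof.* On the event in question, $0\le S_w(X)-S_{w'}(X)\le M$, so both labels are leading at $X$. Lemma 7(ii) and (iii) give the first two assertions.

The two leaves separate at depth $n$. Call the label with the larger $n$-th entry the upper label, and the other the lower label. Let $\zeta$ be the threshold between the upper label's child at depth $n$ and the next smaller sibling. Lemma 7(i), applied to both labels, gives $\zeta/C\le T\le2\zeta$ on the event. In particular $T\ge r^\alpha$.

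Condition on all thresholds except $\zeta$. Each score either does not depend on $\zeta$, or is affine in $\zeta$ with one common positive slope. The upper label is of the first kind and the lower label is of the second. So, at either state, the set of $\zeta$ for which the upper label wins is closed downward. The set for which the lower label wins is closed upward.

The event is the intersection of two such sets, so it is an interval. Its length is at most $C$, because $0\le S_w(X)-S_{w'}(X)\le M$ on it. It lies in $[T/2,\infty)$, so its logarithmic length is at most $C/T$. If it is nonempty, then $W(X)=w$ everywhere on one side of it, and $W(X')=w'$ everywhere on the other. Apply (10) and remove the conditioning. With $\theta'_{w'}=\mathbb P_\zeta\{W(X')=w'\}$, this gives
$$P_{ww'}\le\frac CT\min\Big\{\frac1{\log r},\ \ m(\theta_w+\iota),\ \ m(\theta'_{w'}+\iota)\Big\}.$$
Finally,
$$\theta'_{w'}\le\theta_{w'}+\sum_{w\ne w'}P_{ww'}\le\theta_{w'}+Cmr^{-\alpha}(\theta'_{w'}+\iota).$$
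Thus $\theta'_{w'}+\iota\le2(\theta_{w'}+\iota)$, and (11) follows. $\square$

### 4.5 Proof of Proposition 4

Our Lyapunov function is
$$\Phi(X)=\mathbb E_\zeta\max_{w\in\mathcal W}S_w(X).$$
At a typical state put $\bar\Lambda=\sum_w\theta_w\Lambda_w$. We show that, with $c_0$ a large enough multiple of $m$,
$$\mathcal A\Phi\le-\bar\Lambda/4+Cr\iota.\tag{12}$$

For a move from $X$ to $X'$,
$$\Delta\Phi\le\mathbb E_\zeta\,\Delta F_{W(X')}\le\sum_w\theta_w\Delta F_w+\sum_{w\ne w'}P_{ww'}\,|\Delta F_w-\Delta F_{w'}|.$$
Let $\bar P_{ww'}$ be the right side of (11) if $P_{ww'}>0$ for some move, and zero otherwise. Sum over the moves, using $\Delta F_w=\Delta f_w+\omega(w)\cdot\Delta Y$ and Lemmas 6(ii) and 7(iii). We obtain
$$\mathcal A\Phi\le-\frac{\bar\Lambda}3+\sum_{w\ne w'}\bar P_{ww'}(\Lambda_w+\Lambda_{w'})+Cr\sum_{\omega(w)\ne\omega(w')}\bar P_{ww'}.\tag{13}$$
Since $\Lambda_w\le Cr$, the first sum is at most $Cmr^{-\alpha}(\bar\Lambda+r\iota)=o(1)(\bar\Lambda+r\iota)$.

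The last term is the effect of demand fluctuations. Take a pair with $\bar P_{ww'}>0$ and $\omega_i(w)\ne\omega_i(w')$. Let $n$ and $T=T(w,w')$ be as above. We claim that
$$H_i\le X_o+T.\tag{14}$$
It suffices to show that none of $v_1,\dots,v_{n-1}$ lies in $V_i$. Suppose one does. The two labels agree on these nodes and are non-increasing along the list, so $\eta_i(w)=\eta_i(w')$. If one of their $n$-th entries exceeds $1/2$, then $\eta_i<1/2$, and $\omega_i=0$ for both labels. If neither does, then $\hat\eta(w)=\hat\eta(w')$. In both cases $\omega_i(w)=\omega_i(w')$, a contradiction. This proves (14).

At least one of the two labels has $\omega_i\ne0$. Call it $w^\dagger$.

*Cases (a) and (b).* By Lemma 6(i) and (14),
$$\Lambda_{w^\dagger}\ge\frac{rX_o}{C(X_o+T)},\qquad\text{so}\qquad \frac rT\le C\Big(\frac1T+\frac1{X_o}\Big)\Lambda_{w^\dagger}.$$
By (11),
$$r\bar P_{ww'}\le Cm\,\frac rT\,(\theta_{w^\dagger}+\iota)\le Cm\Big(\frac1T+\frac1{X_o}\Big)(\bar\Lambda+r\iota).$$
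There are finitely many pairs. If $c_0/m$ is large enough and $X_o\ge c_0$, the last term of (13) is therefore at most $(\bar\Lambda+r\iota)/24$. In case (a), $X_o\ge c_0$ holds at all typical states for large $r$.

*Case (c).* By (8), $w^\dagger_v\le1/2$ on $V_i$. The state is close both to $w^\dagger$ and to every label $w''$ with $\theta_{w''}>0$. All tolerances are at most $1/20$, so every such label has $\eta_i(w'')\ge2/5$. Lemma 6(iii), (14) and $X_o\le r^\alpha\le T$ now give
$$\bar\Lambda\ge z_i/C\ge r/(CT).$$
The first bound in (11) yields $r\bar P_{ww'}\le C\bar\Lambda/\log r$.

This proves (12) in all three cases.

Both $|\Phi|$ and the jump rate are at most $C(r+Z)$, and $Z$ has a finite second moment. Hence $\mathbb E\,\mathcal A\Phi=0$. Also $|\mathcal A\Phi|\le C(r+Z)$ everywhere, so atypical states contribute less than any negative power of $r$. Taking expectations in (12) gives
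$$\mathbb E[\bar\Lambda;\ X\text{ typical}]\le Cr^{1-m\alpha/2}.$$

Let $C_1=\max_{w\in\mathcal W}C_w$. At a typical state that is close to no balanced label of $\mathcal W$, Lemmas 5 and 7 give $\bar\Lambda\ge r^{-C_1}$. Such states therefore have probability at most $Cr^{C_1+1-m\alpha/2}$.

The set $\mathcal W$ and the numbers $\alpha$ and $C_1$ were fixed before $m$ and $c_0$. Choose $m$ with $m\alpha/2\ge C_1+4$, and then choose $c_0$ as above. With probability at least $1-r^{-2}$, the state is typical and close to a balanced $w\in\mathcal W$. If $w_v<1$, then $X_v\le r^{w_v+\varepsilon_w}\le r^{1-\varepsilon_w}$. So we may take $\delta=\min_{w\in\mathcal W}\varepsilon_w$. $\square$

## 5 Steady-state performance

Let $\mathcal G$ be the event in Proposition 4, and let $w$ be the balanced label that it provides. By the Cauchy–Schwarz inequality,
$$\mathbb E[Z;\ \mathcal G^c]\le C.\tag{15}$$

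### 5.1 Proof of Theorem 1

Apply Proposition 4 with $\varepsilon=1$. On $\mathcal G$, put $\nu=\eta(w)/(1-p)$. Since $w$ is balanced,
$$w_k=p+(1-p)\,\nu\cdot k\le1.$$
So $\nu$ is dual feasible in (1), and $w_k<1$ exactly when $\nu\cdot k<1$. Consequently,
$$N-\nu\cdot Y=\sum_{k\ne0}(1-\nu\cdot k)X_k\le Cr^{1-\delta}.\tag{16}$$
At typical states, $\nu\cdot Y\le rN^*+C\sqrt r\log r$. Together with $N\le Z$ and (15), this proves the bound on $\mathbb EN$, after decreasing $\delta$.

For a dual optimal $\nu^*$, the variable $N-\nu^*\cdot Y$ is nonnegative and has mean $\mathbb EN-rN^*=o(r)$. Thus $N/r\to N^*$ and $Y/r\to\rho$ in probability. The last assertion follows by compactness. $\square$

### 5.2 Proof of Theorem 2

In the cases considered, Proposition 4 applies for every $\varepsilon>0$. On $\mathcal G$, (16) and $N\ge\nu^*\cdot Y$ give $\nu\cdot\rho\ge N^*-o(1)$. Only finitely many vectors $\nu$ can occur, so $\nu=\nu^*$ for large $r$. Therefore $w_k=p+(1-p)\nu^*\cdot k$, which proves the first assertion.

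By (15), $1+\mathbb EX_k$ lies between $r^{w_k-2\varepsilon}$ and $r^{w_k+2\varepsilon}$. The remaining assertions follow from the identity
$$\mathbb EN-rN^*=\sum_{k\ne0}(1-\nu^*\cdot k)\,\mathbb EX_k.\qquad\square$$

### 5.3 Proof of Theorem 3

Apply Proposition 4 in case (b). On $\mathcal G$, all but $O(r^{1-\delta})$ servers of a finite pool $s$ are at nodes with $w_v=1$. Since $w$ is balanced, these nodes maximize $\eta\cdot k$ over $K^s$. With $x$ as in (2),
$$r\,\eta\cdot\rho+o(r)=\eta\cdot Y\ \ge\ r\sum_{s\ge1}h_s\max_{k\in K^s}\eta\cdot k-o(r)\ \ge\ r\,\eta\cdot\sum_{s\ge1}\sum_{k\in K^s}k\,x_{s,k}-o(r).$$
The inequalities in (2) are strict, and only finitely many vectors $\eta\ge0$ can occur. Hence $\eta=0$ for large $r$. It follows that $w_{o_i}=0$, and so $X_{o_i}\le r^\varepsilon$ on $\mathcal G$.

By flow balance at $o_i$, the fraction of type $i$ customers rejected is $\mathbb EX_{o_i}/(\rho_ir)$. By (15), this is $O(r^{-1+\varepsilon})$. $\square$

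## 6 Example

Let there be two customer types with $\rho_1>\rho_2$, and no finite pools. Let the maximal configurations be $(5,0)$, $(0,5)$ and $(3,3)$. An optimal packing puts all type 2 customers into configuration $(3,3)$. A server at $(0,5)$ must lose two customers before it can accept one of type 1, and its first vacancy is usually refilled before the second appears. This is the slow improvement described in the introduction.

The unique dual solution is $\nu^*=(1/5,\,2/15)$, and $\sigma=2/15$ is attained at $k=(3,2)$. Here $\kappa=7$, so [12] covers $p>55/56$. By Theorem 2, the exponent of the gap exceeds $419/420$ throughout that range. Case (c) also applies, and with a single zero-server the gap is $r^{13/15+o(1)}$.

## 7 Discussion and further work

**Summary.** GRAND is asymptotically optimal for every exponent $p\in(0,1)$, and with a bounded number of zero-servers. In particular, a fixed rule such as GRAND($\sqrt Z$) works for all packing constraints and all rates. A bounded number of dummy servers also gives vanishing loss in subcritical finite systems.

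**Comment on the constants.** The constants $c_0$ and $\delta$ come from a compactness construction, and we have no useful numerical bounds on them. Our results concern the steady state. They do not say that it is reached quickly.

**Future work.** Three cases are not settled here. The first is GRAND($c$) with small $c$, when some customer type does not fit three times into a server. The second is GRAND(0), which opens a server only when the arrival fits nowhere else. The third is the conjecture of [9] without dummy servers. In each of them, our argument does not control the occasions on which $H_i$ falls far below its usual size. Non-exponential service times are another natural direction.
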